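\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\vv}{\mathbf v}
\newcommand{\NN}{\mathbf N}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\CN}{\mathbb C^N}
\newcommand{\F}{\mathcal F}
\newcommand{\ck}{\mathbf c_k}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Dunkl translations of non-radial kernels]{A short proof of the estimates for Dunkl translations of non-radial kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_{\x}$ be the Dunkl translations associated with a root system in $\RN$ and a multiplicity function $k>0$. We give a short proof of the theorem of Dziuba\'nski and Hejna which bounds $\tau_{\x}g(-\y)$, for non-radial $g$, in terms of $\|\x-\y\|$ and the distance between the orbits of $\x$ and $\y$. The proof does not rely on the support theorem for translations, the formula for translations of radial functions, or the Gaussian bounds for the heat kernel. We also find the exact range of decay exponents in which the theorem holds, and we recover the refined bound for Schwartz functions and the non-positivity of $\tau_{\x}$.
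\end{abstract}

\maketitle

\section{Introduction}

Fix a root system $R$ in $\RN$ and a multiplicity function $k>0$. Let $G$, $dw$, and $\NN$ be the corresponding reflection group, measure, and homogeneous dimension (see Section~\ref{sec:prelim}). The Dunkl convolution with a function $g$ has the integral kernel $g(\x,\y):=\tau_{\x}g(-\y)$. Two distances govern the size of this kernel: the Euclidean one and
\[
d(\x,\y)=\min_{\sigma\in G}\|\x-\sigma(\y)\|.
\]
For radial $g$ there is an integral formula for $g(\x,\y)$, due to R\"osler \cite{R-radial}. It led to bounds with decay in $d(\x,\y)$ in \cite{ADH}, and with additional decay in $\|\x-\y\|$ in \cite{DH-atoms}. The non-radial case was treated by Dziuba\'nski and Hejna \cite[Theorem 4.1]{DH}. They showed that the condition
\begin{equation}\label{eq:hyp}
|\partial^\beta g(\x)|\le(1+\|\x\|)^{-\NN-|\beta|-1-\kappa},\qquad \x\in\RN,\quad |\beta|\le s,
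\end{equation}
with an even integer $s>\NN$, implies
\begin{equation}\label{eq:intro}
|g(\x,\y)|\le C\,(1+\|\x-\y\|)^{-1}\,\frac{(1+d(\x,\y))^{-\kappa}}{w(B(\x,1+d(\x,\y)))}.
\end{equation}

Their proof draws the three factors in \eqref{eq:intro} from three sources. The measure of the ball comes from the heat kernel bounds of \cite{ADH}. The decay in $d(\x,\y)$ comes from the theorem on supports of translations \cite[Theorem 1.7]{DH-mult}. Both results were obtained from the radial formula. The Euclidean factor comes from an identity for $(x_j-y_j)g(\x,\y)$, combined with a factorization through the Dunkl--Bessel potential.

The purpose of this note is to prove \eqref{eq:intro} without any of these three earlier results and without the factorization (see Theorem~\ref{thm:main}). The idea is to estimate the supremum $K^*(\x,\y)$ of the kernels of all multipliers in the unit ball of a Paley--Wiener space. Derivatives and divided differences map this space into itself, so the identity just mentioned turns into an inequality with the same function on both sides:
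\begin{equation}\label{eq:idea}
(1+\|\x-\y\|)\,K^*(\x,\y)\le A\max_{\sigma\in G}K^*(\x,\sigma(\y)).
\end{equation}
This gives the Euclidean factor. Read at a point where the maximum is attained, it also shows that $K^*(\x,\y)=0$ if $1+d(\x,\y)>A$, which replaces the support theorem. The measure of the ball is obtained from the inequality $\cosh\ge1$. Apart from the basic calculus of Dunkl operators, we use only two classical formulas for the Dunkl kernel, \eqref{eq:Rosler} and \eqref{eq:Dunkl}. The whole proof consists of Section~\ref{sec:core} and Subsection~\ref{sub:main}.

We obtain \eqref{eq:intro} for every integer $s>\NN$, even or odd, and every $\kappa>-N$. The arXiv version of \cite{DH} states the range $\kappa\ge-\NN/2-1$, but the last summation in its proof requires $\kappa>-N$. This restriction cannot be removed: \eqref{eq:intro} is false for every $\kappa\le-N$ (Proposition~\ref{prop:sharp}). Thus Theorem~\ref{thm:main} covers all the parameters for which that statement is true. In Subsections~\ref{sub:Schwartz} and \ref{sub:neg} we add short proofs of two further results, \cite[Theorems 4.5 and 4.11]{DH}.

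Several ingredients are borrowed. The identity in Lemma~\ref{lem:identity} is that of \cite[Proposition 3.3]{DH}, and we include its proof. The final dyadic summation also follows \cite{DH}, and the use of the Cauchy--Schwarz inequality goes back to \cite{DH-mult}. The identity has been iterated before to gain powers of $d(\x,\y)$, at the cost of one derivative of the multiplier per step; see \cite[Lemma 4.8]{DH} and \cite[Section 4]{CLWW}. Locating a support without a shift of contour is familiar from real Paley--Wiener theory, as in \cite{AdJ}. Finally, the bound in Lemma~\ref{lem:L2} is a known consequence of \cite{ADH}, and our direct proof shares with that paper the use of conservation of mass.

\section{Preliminaries and notation}\label{sec:prelim}

The facts on Dunkl operators and the Dunkl transform listed here can be found in \cite{R-notes} and \cite{dJ}. We write $\ip{\cdot}{\cdot}$ for the standard bilinear form on $\CN$, $\|\cdot\|$ for the Hermitian norm, $e_1,\dots,e_N$ for the standard basis, and $B(\x,r)$ for closed balls in $\RN$.

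\subsection{Dunkl theory}
The root system $R\neq\emptyset$ is reduced and normalized by $\|\alpha\|^2=2$. The group $G$ is generated by the reflections $\sigma_\alpha(\x)=\x-\ip{\alpha}{\x}\alpha$, and $k:R\to(0,\infty)$ is $G$-invariant. Put
\[
w(\x)=\prod_{\alpha\in R}|\ip{\alpha}{\x}|^{k(\alpha)},\qquad dw(\x)=w(\x)\,d\x,\qquad \NN=N+\sum_{\alpha\in R}k(\alpha).
\]
The measure $dw$ is $G$-invariant, and
\begin{equation}\label{eq:balls}
w(B(t\x,tr))=t^{\NN}w(B(\x,r)),\qquad w(B(\x,r))\sim r^N\prod_{\alpha\in R}(r+|\ip{\alpha}{\x}|)^{k(\alpha)}.
\end{equation}
In particular,
\begin{equation}\label{eq:growth}
c\,t^N\le\frac{w(B(\x,tr))}{w(B(\x,r))}\le C\,t^{\NN}\qquad\text{for }t\ge1 .
\end{equation}
In terms of the divided differences
\begin{equation}\label{eq:delta}
\delta_\alpha f(\x)=\frac{f(\x)-f(\sigma_\alpha(\x))}{\ip{\alpha}{\x}}=\int_0^1(\partial_\alpha f)(\x-t\ip{\alpha}{\x}\alpha)\,dt,
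\end{equation}
the Dunkl operators are $T_j=\partial_j+\sum_{\alpha\in R}\frac{k(\alpha)}2\ip{\alpha}{e_j}\delta_\alpha$. For $u,v\in C^1(\RN)$ the definition gives
\begin{equation}\label{eq:Leibniz}
T_j(uv)=(T_ju)v+u\,\partial_jv+\sum_{\alpha\in R}\frac{k(\alpha)}2\ip{\alpha}{e_j}(u\circ\sigma_\alpha)\,\delta_\alpha v .
\end{equation}
If $u$ or $v$ has compact support, one may integrate by parts: $\int (T_ju)v\,dw=-\int u\,T_jv\,dw$.

The Dunkl kernel $E$ is the entire function on $\CN\times\CN$ determined by $T_jE(\cdot,\zeta)=\zeta_jE(\cdot,\zeta)$ and $E(0,\zeta)=1$. It is symmetric, and $E(\lambda\zeta,\zeta')=E(\zeta,\lambda\zeta')$, $E(\sigma(\zeta),\sigma(\zeta'))=E(\zeta,\zeta')$ for $\lambda\in\mathbb C$, $\sigma\in G$. By R\"osler's theorem \cite{R-pos}, for each $\x\in\RN$ there is a probability measure $\mu_{\x}$ on $B(0,\|\x\|)$ such that
\begin{equation}\label{eq:Rosler}
E(\x,\zeta)=\int e^{\ip{\eta}{\zeta}}\,d\mu_{\x}(\eta),\qquad\zeta\in\CN.
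\end{equation}
Hence $|E(\x,i\zeta)|\le e^{\|\x\|\|\operatorname{Im}\zeta\|}$, and for real $\xi$ we have $E(\x,\xi)>0$ and $E(-i\xi,\x)=\overline{E(i\xi,\x)}$. With $\ck=\int e^{-\|\xi\|^2/2}\,dw(\xi)$, Dunkl's Gaussian integral (see \cite[Section 2.5]{R-notes}) reads
\begin{equation}\label{eq:Dunkl}
\ck^{-1}\int_{\RN}E(\xi,\zeta)E(\xi,\zeta')e^{-\|\xi\|^2/2}\,dw(\xi)=e^{(\ip{\zeta}{\zeta}+\ip{\zeta'}{\zeta'})/2}E(\zeta,\zeta'),\qquad \zeta,\zeta'\in\CN .
\end{equation}

\subsection{Dunkl transform and Dunkl translations}
For $g,m\in L^1(dw)$ set
\begin{align*}
\F g(\xi)&=\ck^{-1}\int_{\RN}g(\x)E(\x,-i\xi)\,dw(\x),\\
K_m(\x,\y)&=\ck^{-1}\int_{\RN}m(\xi)E(i\xi,\x)E(-i\xi,\y)\,dw(\xi).
\end{align*}
If $g,\F g\in L^1(dw)$, the translation of $g$ is $g(\x,\y)=\tau_{\x}g(-\y)=K_{\F g}(\x,\y)$. By Fubini's theorem,
\begin{equation}\label{eq:dual}
\int_{\RN}g(\x,\y)\varphi(\y)\,dw(\y)=\int_{\RN}g(\y)\varphi(\x,\y)\,dw(\y),\qquad\varphi\in\mathcal S(\RN).
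\end{equation}
Since $\varphi(\x,\cdot)\in\mathcal S(\RN)$, this formula defines $g(\x,\cdot)$ as a distribution for every bounded $g$, consistently with the usual extension of $\tau_{\x}$ to $L^2(dw)$. A change of variables shows that, for $t>0$, the translation of $g(t\,\cdot)$ equals $g(t\x,t\y)$. We refer to this as scaling.

\subsection{Translation of the Gaussian}
Let $h(\x)=e^{-\|\x\|^2/2}$. The following are special cases of \eqref{eq:Dunkl}:
\begin{equation}\label{eq:h}
\F h=h,\qquad h(\x,\y)=e^{-(\|\x\|^2+\|\y\|^2)/2}E(\x,\y),\qquad\int_{\RN}h(\x,\y)\,dw(\y)=\ck .
\end{equation}
Note that $0<h(\x,\y)\le1$, by \eqref{eq:Rosler}.

\section{Estimates for Dunkl translations of compactly supported functions}\label{sec:core}

Throughout this section $s>\NN$ is a fixed integer, and constants depend only on $N$, $R$, $k$, $s$. The first lemma accounts for the measure of the ball.

\begin{lemma}\label{lem:L2}
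For all $\x\in\RN$,
\[
\int_{\RN}|E(i\xi,\x)|^2(1+\|\xi\|)^{-s}\,dw(\xi)\le\frac{C}{w(B(\x,1))}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:h} and \eqref{eq:Rosler}, for $\|\vv\|\le1$ we have
\begin{equation}\label{eq:cosh}
h(\x,\x+\vv)+h(\x,\x-\vv)=2e^{-\|\vv\|^2/2}\int e^{\ip{\eta-\x}{\x}}\cosh\ip{\eta-\x}{\vv}\,d\mu_{\x}(\eta)\ge h(\x,\x).
\end{equation}
Let $V$ be the ball $B(0,1)$ with the slabs $\{\vv:|\ip{\alpha}{\x\pm\vv}|<\varepsilon\}$, $\alpha\in R$, removed. Each slab has width $\sqrt2\,\varepsilon$, so we can fix $\varepsilon>0$, independent of $\x$, such that $V$ has at least half of the Lebesgue measure of the ball. For $\vv\in V$ we have $1+|\ip{\alpha}{\x}|\le(1+3/\varepsilon)|\ip{\alpha}{\x\pm\vv}|$. Hence $w(\x\pm\vv)\ge c\,w(B(\x,1))$ for both signs, by \eqref{eq:balls}. Integrating \eqref{eq:cosh} over $V$ we get
\[
h(\x,\x)\,w(B(\x,1))\le C\sum_{\pm}\int_V h(\x,\x\pm\vv)\,w(\x\pm\vv)\,d\vv\le2C\ck .
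\]
Therefore, for $0<t\le1$,
\[
\int_{\RN}|E(i\xi,\x)|^2h(t\xi)\,dw(\xi)=\ck t^{-\NN}h(\x/t,\x/t)\le\frac{Ct^{-\NN}}{w(B(\x/t,1))}\le\frac{C't^{-\NN}}{w(B(\x,1))},
\]
the last step again by \eqref{eq:balls}. Multiply by $t^{s-1}$ and integrate over $(0,1)$. The lemma follows, since $s>\NN$ and $\int_0^1t^{s-1}h(t\xi)\,dt\ge c(1+\|\xi\|)^{-s}$.
\end{proof}

Let $\omega(\zeta)=(1+\|\zeta\|)^{-s}e^{\|\operatorname{Im}\zeta\|}$, and let $X$ be the space of entire functions $m$ on $\CN$ with
\[
\|m\|_X=\sup_{\zeta\in\CN}|m(\zeta)|/\omega(\zeta)<\infty .
\]
Since $s>\NN$, their restrictions to $\RN$ belong to $L^1(dw)$.

\begin{lemma}\label{lem:X}
{\rm(a)} The operators $\partial_j$ and $\delta_\alpha$ are bounded on $X$.

{\rm(b)} If $f\in C^s(\RN)$ is supported in $B(0,1)$, then $\|\F f\|_X\le C\|f\|_{C^s}$.
\end{lemma}

\begin{proof}
(a) The weight $\omega$ is $G$-invariant, and $\omega(\zeta')\le C\omega(\zeta)$ for $\|\zeta-\zeta'\|\le2$. So the claim for $\partial_j$ is Cauchy's estimate. The function $\delta_\alpha m$ is entire by \eqref{eq:delta}. To bound it at $\zeta$, use the quotient in \eqref{eq:delta} if $|\ip{\alpha}{\zeta}|\ge1$, and the integral otherwise.

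(b) By \eqref{eq:delta}, $T_j$ maps $C^n$ boundedly into $C^{n-1}$, and it keeps supports inside $B(0,1)$. The function $\F f$ is entire, and integration by parts gives
\[
|\zeta_j^n\F f(\zeta)|=|\F(T_j^nf)(\zeta)|\le C\|f\|_{C^s}\,e^{\|\operatorname{Im}\zeta\|},\qquad 0\le n\le s,\quad 1\le j\le N.\qedhere
\]
\end{proof}

\begin{lemma}[cf.\ {\cite[Proposition 3.3]{DH}}]\label{lem:identity}
If $m\in X$ or $m\in\mathcal S(\RN)$, then
\begin{equation}\label{eq:identity}
-i(x_j-y_j)K_m(\x,\y)=K_{\partial_jm}(\x,\y)+\sum_{\alpha\in R}\frac{k(\alpha)}2\ip{\alpha}{e_j}K_{\delta_\alpha m}(\x,\sigma_\alpha(\y)).
\end{equation}
\end{lemma}

\begin{proof}
Let $u(\xi)=E(-i\xi,\y)m(\xi)$. By \eqref{eq:Leibniz},
\[
T_ju(\xi)=E(-i\xi,\y)\big(\partial_jm(\xi)-iy_jm(\xi)\big)+\sum_{\alpha\in R}\frac{k(\alpha)}2\ip{\alpha}{e_j}E(-i\xi,\sigma_\alpha(\y))\,\delta_\alpha m(\xi).
\]
Substitute this into $\int T_ju(\xi)E(i\xi,\x)\,dw(\xi)=-ix_j\int u(\xi)E(i\xi,\x)\,dw(\xi)$. This integration by parts is justified by a radial cutoff, because $u,T_ju\in L^1(dw)$.
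\end{proof}

We now put the lemmas together. Define
\[
K^*(\x,\y)=\sup\{|K_m(\x,\y)|:\|m\|_X\le1\}.
\]
By Lemma~\ref{lem:X}(b),
\begin{equation}\label{eq:f}
|f(\x,\y)|\le C\|f\|_{C^s}K^*(\x,\y)\qquad\text{for }f\in C^s(\RN)\text{ supported in }B(0,1).
\end{equation}

\begin{theorem}\label{thm:local}
There are constants $A,C\ge1$ such that for all $\x,\y\in\RN$,
\[
K^*(\x,\y)\le\frac{C}{(1+\|\x-\y\|)\,w(B(\x,1))},\qquad\text{and}\qquad K^*(\x,\y)=0\ \text{ if }\ 1+d(\x,\y)>A .
\]
\end{theorem}

\begin{proof}
Let $S=\max_{\sigma\in G}K^*(\x,\sigma(\y))$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:L2},
\begin{equation}\label{eq:CS}
S\le C\,w(B(\x,1))^{-1/2}w(B(\y,1))^{-1/2}<\infty .
\end{equation}
Take the supremum over $\|m\|_X\le1$ in \eqref{eq:identity}. By Lemma~\ref{lem:X}(a), there is $A\ge1$ such that
\begin{equation}\label{eq:key}
(1+\|\x-\y\|)K^*(\x,\y)\le A\max\Big\{K^*(\x,\y),\ \max_{\alpha\in R}K^*(\x,\sigma_\alpha(\y))\Big\}\le AS .
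\end{equation}
Replacing $\y$ by a point of its orbit at which $S$ is attained, we get $(1+d(\x,\y))S\le AS$. So $S=0$ if $1+d(\x,\y)>A$. Otherwise $w(B(\x,1))\le w(B(\y,A))\le Cw(B(\y,1))$, and the bound follows from \eqref{eq:key} and \eqref{eq:CS}.
\end{proof}

\section{Applications of the estimates from Section~\ref{sec:core}}

\subsection{Dunkl translations of kernels with polynomial decay}\label{sub:main}
We write $g_t(\x)=t^{-\NN}g(\x/t)$.

\begin{theorem}[cf.\ {\cite[Theorem 4.1]{DH}}]\label{thm:main}
Let $s>\NN$ be an integer and let $\kappa>-N$. There is $C>0$ such that for every $g\in C^s(\RN)$ satisfying \eqref{eq:hyp} the translation $g(\x,\y)$ is a continuous function, and for all $\x,\y\in\RN$ and $t>0$,
\[
|g_t(\x,\y)|\le C\Big(1+\frac{\|\x-\y\|}t\Big)^{-1}\Big(1+\frac{d(\x,\y)}t\Big)^{-\kappa}\frac1{w(B(\x,t+d(\x,\y)))} .
\]
\end{theorem}

\begin{proof}
Scaling reduces the claim to $t=1$. Fix a smooth function $\psi$ supported in $B(0,1)$ and equal to $1$ on $B(0,1/2)$. Put
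\[
f_0=\psi g,\qquad f_\ell(\z)=(\psi(\z)-\psi(2\z))\,g(2^\ell\z)\quad\text{for }\ell\ge1 .
\]
These functions are supported in $B(0,1)$, and for $\ell\ge1$ they vanish on $B(0,1/4)$. Thus \eqref{eq:hyp} gives $\|f_\ell\|_{C^s}\le C2^{-\ell(\NN+1+\kappa)}$. Since $K^*$ is bounded, both series
\begin{equation}\label{eq:series}
g(\z)=\sum_{\ell\ge0}f_\ell(2^{-\ell}\z),\qquad g(\x,\y)=\sum_{\ell\ge0}f_\ell(2^{-\ell}\x,2^{-\ell}\y)
\end{equation}
converge uniformly (see \eqref{eq:f}). The second equality follows from the first by \eqref{eq:dual}.

Let $r=1+d(\x,\y)$. By \eqref{eq:f} and Theorem~\ref{thm:local}, only the terms with $A2^\ell\ge r$ contribute to $g(\x,\y)$. For these, $w(B(\x,2^\ell))\ge c\,(2^\ell/r)^Nw(B(\x,r))$ by \eqref{eq:growth}. Hence Theorem~\ref{thm:local} and \eqref{eq:balls} give
\begin{align*}
|g(\x,\y)|&\le C\sum_{\ell\ge0,\ A2^\ell\ge r}\frac{2^{-\ell\kappa}}{(2^\ell+\|\x-\y\|)\,w(B(\x,2^\ell))}\\
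&\le\frac{C'\,r^N}{(1+\|\x-\y\|)\,w(B(\x,r))}\sum_{A2^\ell\ge r}2^{-\ell(\kappa+N)}
\le\frac{C''\,r^{-\kappa}}{(1+\|\x-\y\|)\,w(B(\x,r))}.\qedhere
\end{align*}
\end{proof}

\subsection{The range of the decay exponent}
The function $z_jh(\z)=-T_jh(\z)$ has Dunkl transform $i\partial_jh$, and $\delta_\alpha h=0$. So \eqref{eq:identity} with $m=h$ says that
\begin{equation}\label{eq:linear}
\text{the translation of }\z\mapsto z_jh(\z)\text{ is }(x_j-y_j)h(\x,\y).
\end{equation}

\begin{proposition}\label{prop:sharp}
For every $\kappa\le-N$ and every $s$ there is $g\in C^\infty(\RN)$ which satisfies \eqref{eq:hyp} and for which \eqref{eq:intro} fails with any constant $C$.
\end{proposition}

\begin{proof}
Fix a root $\alpha$ and a unit vector $\x$ with $w(\x)\ne0$. Put $\y=\sigma_\alpha(\x)$, $\gamma=(\NN-N)/2$, and $p=2\gamma+2$. We first show that
\begin{equation}\label{eq:lower}
h(r\x,r\y)\ge c\,r^{-p}\qquad\text{for }r\ge2 .
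\end{equation}
This is a special case of the lower bound in \cite{DH-heat}, but it can be checked directly. Evaluate the equations $T_jE(\cdot,\z)=z_jE(\cdot,\z)$ at $r\x$, multiply by $x_j$, and sum over $j$. For $\z\in\RN$ the result is
\[
\frac d{dr}\Big(r^\gamma e^{-r\ip{\x}{\z}}E(r\x,\z)\Big)=r^{\gamma-1}e^{-r\ip{\x}{\z}}\sum_{\alpha'\in R}\frac{k(\alpha')}2E(r\sigma_{\alpha'}(\x),\z)>0 .
\]
Taking $\z=\x$ we get $E(r\x,\x)\ge c\,r^{-\gamma}e^r$ for $r\ge1$. Now take $\z=\y$, keep only the term $\alpha'=\alpha$, in which $E(r\y,\y)=E(r\x,\x)$, and integrate over $[r-1,r]$. This gives $E(r\x,\y)\ge c\,r^{-\gamma-1}e^r$ for $r\ge2$. Since $h(r\x,r\y)=e^{-r^2}E(r^2\x,\y)$, we obtain \eqref{eq:lower}.

Consider
\[
g(\z)=\ip{\alpha}{\z}\int_0^\infty t^{p-1}e^{-t^2/2}h(t\z)\,dt=c_p\ip{\alpha}{\z}(1+\|\z\|^2)^{-p/2}.
\]
A positive multiple of $g$ satisfies \eqref{eq:hyp} with $\kappa=-N$, hence with every $\kappa\le-N$. By \eqref{eq:dual} and Fubini's theorem we may translate under the integral sign. Then \eqref{eq:linear}, scaling, and \eqref{eq:lower} yield, for $r>2$,
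\begin{align*}
|g(r\x,r\y)|&=2r|\ip{\alpha}{\x}|\int_0^\infty t^{p-1}e^{-t^2/2}h(tr\x,tr\y)\,dt\\
&\ge c\,r\int_{2/r}^1t^{p-1}(tr)^{-p}\,dt=c\,r^{1-p}\log(r/2).
\end{align*}
But $d(r\x,r\y)=0$, so by \eqref{eq:balls} the right-hand side of \eqref{eq:intro} at $(r\x,r\y)$ is $O(r^{1-p})$.
\end{proof}

\subsection{Dunkl translations of Schwartz functions}\label{sub:Schwartz}
Given $\x,\y\in\RN$ and a sequence of roots $(\alpha_1,\dots,\alpha_n)$, $n\ge0$, put $\y_0=\y$ and $\y_i=\sigma_{\alpha_i}(\y_{i-1})$. Call the sequence admissible if $\|\x-\y_n\|=d(\x,\y)$. As in \cite{DH-heat,DH}, let
\[
\Lambda(\x,\y,t)=\sum\ \prod_{i=0}^{n-1}\Big(1+\frac{\|\x-\y_i\|}{\sqrt t}\Big)^{-2},
\]
where the sum runs over the admissible sequences with $n\le|G|$.

If $\|\x-\y\|>d(\x,\y)$, then some reflection $\sigma_\alpha$ brings $\y$ strictly closer to $\x$. Indeed, $\|\x-\sigma_\alpha(\y)\|^2-\|\x-\y\|^2=2\ip{\alpha}{\x}\ip{\alpha}{\y}$. If all these numbers are non-negative, then $\x$ and $\y$ lie in a common closed Weyl chamber, and so $\|\x-\y\|=d(\x,\y)$ (see \cite[Section 1.12]{Hum}).

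\begin{theorem}[{\cite[Theorem 4.5]{DH}}]
For $\varphi\in\mathcal S(\RN)$ and $M>0$ there is $C>0$ such that for all $\x,\y\in\RN$ and $t>0$,
\[
|\varphi_t(\x,\y)|\le C\,\frac{\Lambda(\x,\y,t^2)^{1/2}}{w(B(\x,t))}\Big(1+\frac{d(\x,\y)}t\Big)^{-M}.
\]
\end{theorem}

\begin{proof}
We first bound $K^*(\x,\y)$, which we may assume to be positive. Start from $\y_0=\y$. As long as $1+\|\x-\y_i\|>A$, the first inequality in \eqref{eq:key} provides a reflection $\y_{i+1}$ of $\y_i$ with
\[
K^*(\x,\y_i)\le\frac A{1+\|\x-\y_i\|}\,K^*(\x,\y_{i+1}).
\]
The values $K^*(\x,\y_i)$ strictly increase, so we arrive at a point $\y_q$ with $1+\|\x-\y_q\|\le A$. Continue by reflections which strictly decrease the distance to $\x$, until $\|\x-\y_n\|=d(\x,\y)$. The points $\y_0,\dots,\y_n$ are distinct, so $n<|G|$. Moreover, $A/(1+\|\x-\y_i\|)\ge1$ for $i\ge q$. Thus, by Theorem~\ref{thm:local},
\[
K^*(\x,\y)\le K^*(\x,\y_q)\prod_{i=0}^{n-1}\frac A{1+\|\x-\y_i\|}\le C\,\frac{\Lambda(\x,\y,1)^{1/2}}{w(B(\x,1))} .
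\]
When $(\x,\y)$ is replaced by $(2^{-\ell}\x,2^{-\ell}\y)$, $\ell\ge0$, the right-hand side grows at most by the factor $2^{\ell(|G|+\NN)}$. Now use \eqref{eq:series} with $g=\varphi$, for which $\|f_\ell\|_{C^s}\le C2^{-\ell(|G|+\NN+M)}$. Applying \eqref{eq:f} and summing over $A2^\ell\ge1+d(\x,\y)$ proves the claim for $t=1$. Scaling gives the general case.
\end{proof}

\subsection{Non-positivity of Dunkl translations}\label{sub:neg}
Formula \eqref{eq:linear} also yields \cite[Theorem 4.11]{DH}, with explicit functions and points. No lower bounds for $\mu_{\x}$ or for the heat kernel are needed.

\begin{theorem}
Let $\varphi_j(\z)=\|\z-2e_j\|^2e^{-\|\z\|^2/2}$, $1\le j\le N$. If $\ip{\alpha}{e_j}\ne0$ for some $\alpha\in R$, then $\varphi_j(e_j,-e_j)<0$. In particular, for every $R$ and $k>0$, one of these $N$ non-negative Schwartz functions has a translation which takes a negative value.
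\end{theorem}

\begin{proof}
By \eqref{eq:h} and \eqref{eq:Rosler}, the translation of $h(t\,\cdot)$ at $(e_j,-e_j)$ equals $\int e^{-t^2(1+\eta_j)}\,d\mu_{e_j}(\eta)$. The functional $f\mapsto f(e_j,-e_j)$ is continuous on $\mathcal S(\RN)$, so we may differentiate at $t=1$. Its value on $\|\z\|^2h(\z)$ is therefore $2\int(1+\eta_j)e^{-1-\eta_j}\,d\mu_{e_j}(\eta)$. Since $\varphi_j(\z)=(\|\z\|^2-4z_j+4)h(\z)$, we get from \eqref{eq:linear}
\[
\varphi_j(e_j,-e_j)=-2\int(1-\eta_j)\,e^{-1-\eta_j}\,d\mu_{e_j}(\eta).
\]
As $\mu_{e_j}$ is carried by $B(0,1)$, this is negative unless $\mu_{e_j}$ is the point mass at $e_j$. In that case $E(\z,e_j)=e^{z_j}$, and the equation $T_jE(\cdot,e_j)=E(\cdot,e_j)$ at the origin would read $1+\sum_{\alpha\in R}\frac{k(\alpha)}2\ip{\alpha}{e_j}^2=1$, contrary to the assumption.
\end{proof}

\end{document}
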